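\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\one{{\bf 1}}
\def\conv{{\rm conv}}
\def\spr{{\rm spr}}

\begin{document}

\title{\bf Convex Optimization over Valuated Matroids by
Quasi-Polynomially Many Linear Counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the maximization of $f(g(x),Wx)$, where $g$ is a valuated matroid on
$n$ elements, $W$ is a $d\times n$ matrix with entries of any size, and $f$ is
convex and nondecreasing in its first argument. For linear $g$ this is convex
matroid optimization, which is solved by the method of edge-directions. For
nonlinear $g$, such as the value of an optimal assignment to a set of items,
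that method gives only exponential bounds.

We prove that for fixed $d$ the polytope $\conv\{(g(x),Wx)\}$ has at most
$n^{O(\log^2n\,\log\log n)}$ upper vertices, and that the convex problem reduces
to this many linear counterparts. The theorem extends to M-concave functions on
integer points. It applies to gross substitutes valuations, and to
transshipments and nonbipartite matchings with arbitrary costs on edges and $d$
criteria on nodes.

In particular, in any fixed dimension, the diagram of optimal least-squares
matchings of $m$ translated points into $n$ points has quasi-polynomially many
regions, and an optimal translation can be found exactly in quasi-polynomial
time. For this problem, posed by Rote, the best published bound known to us is
superexponential in $m$ already in the plane.
\end{abstract}

\newpage

\section{Introduction}

Let $S\subset\Z^n$ be a nonempty finite set, let $g:S\to\R$ be a {\em utility}
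function, and let $W$ be a real $d\times n$ {\em criteria} matrix. Let
$f:\R^{1+d}\to\R$ be convex and nondecreasing in its first argument. This
article concerns the problem
\begin{equation}\label{problem}
\max\,\{f(g(x),Wx)\ :\ x\in S\}
\end{equation}
and the polytope
\begin{equation}\label{polytope}
P(g,W)\ :=\ \conv\{(g(x),Wx)\ :\ x\in S\}\ \subset\ \R^{1+d}\ .
\end{equation}
An {\em upper vertex} of $P(g,W)$ is a point which is the unique maximizer over
it of a linear function $(1,t)$ with $t\in\R^d$. Let $v(g,W)$ be the number of
upper vertices. It is also the number of maximal regions on which the parametric
value function
\begin{equation}\label{value}
F(t)\ :=\ \max\,\{g(x)+tWx\ :\ x\in S\}
\end{equation}
is affine. The maximum in (\ref{problem}) is always attained at an upper vertex.
For this reason $v(g,W)$ controls the number of {\em linear counterparts}
$\max\{g(x)+yx:x\in S\}$ which have to be solved in order to solve
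(\ref{problem}).

When $g$ is linear it is just one more criterion, and the edge-direction theory
of Onn and Rothblum \cite{OR} applies. If $S$ is the set of bases of a matroid,
then all edges of $\conv(S)$ are parallel to differences $\one_i-\one_k$ of unit
vectors, and $v(g,W)=O(n^{2d})$ for fixed $d$, see \cite{HT,Onn}. Onn and
Rozenblit \cite{ORo}, whose article is our starting point, showed that the bound
becomes a constant when all weights are bounded integers.

It is natural to ask what remains of this theory for the nonlinear utilities
whose linear counterparts can still be solved greedily. A function $g$ is
{\em M-concave} \cite{Mur} if for all $x,z\in S$ and every $i$ with $x_i>z_i$
there is a $k$ with $x_k<z_k$ such that $x-\one_i+\one_k$ and $z+\one_i-\one_k$
lie in $S$ and
\begin{equation}\label{exchange}
g(x)+g(z)\ \leq\ g(x-\one_i+\one_k)+g(z+\one_i-\one_k)\ .
\end{equation}
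For $S\subseteq\{0,1\}^n$ these are the {\em valuated matroids} of Dress and
Wenzel \cite{DW}. They arise whenever the value of a set of items is that of an
optimal assignment or flow. Although $\conv(S)$ still has few edge-directions,
the price at which it pays to exchange $i$ for $k$ now depends on the whole
point $x$, and can take exponentially many values. So no small arrangement of
hyperplanes is available to refine the regions of $F$. For $d=1$ an $O(n^2)$
bound survives, since every exchange moves in the same direction along the order
of the entries of $W$, see \cite{DEFK,Rot}. For $d\geq2$ there is no such common
order.

A well-known instance is the following. Given points $a_1,\dots,a_m$ and
$b_1,\dots,b_n$ in $\R^d$ with $m\leq n$, find a translation $t$ and an
injection $\sigma$ minimizing $\sum_i\|a_i+t-b_{\sigma(i)}\|^2$. The optimal
injections divide the space of translations into convex regions, which form the
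{\em partial matching diagram}. Rote \cite{Rot} proved that a line crosses at
most $m(n-m)+1$ regions and asked whether the total number of regions is
polynomial. In the plane, Ben-Avraham et al.\ \cite{BHJ} gave a lower bound of
$\Omega(m^2(n-m)^2)$ and an upper bound of $O(n^2m^{3.5}(e\ln m+e)^m)$, and we
know of no better published bound. Approximation algorithms are given in
\cite{AKK}. We obtain the following.

\vskip.2cm\noindent{\bf Corollary \ref{points}\ }
{\em For every fixed $d$, the partial matching diagram of $m$ points and
$n\geq m$ points in $\R^d$ has $n^{O(\log^2n\,\log\log n)}$ regions. For
rational points, an optimal translation and injection can be found in time
$n^{O(\log^2n\,\log\log n)}$ times a polynomial in the input length.}

\vskip.2cm
Thus this problem is not NP-hard in any fixed dimension, unless all of NP can be
solved in quasi-polynomial time. Neither the geometry of the costs nor
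bipartiteness is needed for a bound of this kind.

\vskip.2cm\noindent{\bf Corollary \ref{matchings}\ }
{\em Fix $d$. For every graph on $n$ nodes, all real edge weights $c$ and every
real $d\times n$ matrix $W$, the convex hull of the points
$(c(M),W\one_{V(M)})$, taken over all matchings $M$, has
$n^{O(\log^2n\,\log\log n)}$ upper vertices.}

\vskip.2cm
Here $V(M)$ is the set of nodes covered by $M$. Both corollaries come from one
theorem. Define the {\em spread} of a nonempty finite set $X\subset\Z^n$ by
$$\spr(X)\ :=\ \sum_{i=1}^n\Big(\max_{x\in X}x_i-\min_{x\in X}x_i\Big)\ ,$$
so that $\spr(X)\leq n$ when $X\subseteq\{0,1\}^n$.

\vskip.2cm\noindent{\bf Theorem \ref{main}\ }
{\em Let $g$ be M-concave on $S\subset\Z^n$, let $R\geq\max\{2,\spr(S)\}$, and
let $W$ be any real $d\times n$ matrix. Then $v(g,W)\leq R^{O(d\log^3n)}$ with
an absolute implied constant, and for fixed $d$,
$$v(g,W)\ \leq\ R^{O(\log^2n\,\log\log n)}\ .$$
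For fixed $d$ and integer data, $R^{O(\log^2n\,\log\log n)}$ linear counterparts
suffice to list the upper vertices and to solve problem (\ref{problem}).}

\vskip.2cm
The bounds do not depend on the magnitudes of $g$ and $W$. Some power of $R$ is
unavoidable, as $g(x)=-x_1^2$ on $\{x\in\Z_+^2:x_1+x_2=R/2\}$ with $W=(1,0)$
shows. Our bounds are quasi-polynomial, and whether a polynomial bound holds, as
Rote asked, remains open.

The proof shows that among many optimal points one can always find a large
subfamily whose spread is smaller by a constant factor. To find it, we arrange
the parameter vectors in a binary tree and send the $n$ coordinates down this
tree to distinct leaves. The exchange property (\ref{exchange}) implies that,
in total, the coordinates have large values throughout the leaves they reach. We
send them down at random, and so slowly that the leaf reached by any one
coordinate has a distribution comparable to the uniform one. It follows that
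some single leaf has many large coordinates. The geometry of $\R^d$ is used only
to build the tree.

\vskip.2cm
Section 2 develops the trees and the inequality they give. Section 3 contains
the random routing, the proof of Theorem \ref{main}, and the algorithm. Section
4 treats valuated matroids, gross substitutes valuations and matchings. Section
5 treats transshipment and point matching. Section 6 lists open problems.

\vskip.2cm
We write $[n]:=\{1,\dots,n\}$ and assume $n\geq4$, adding constant coordinates
if necessary. A point of $S$ is {\em optimal for} $y\in\R^n$ if it maximizes
$g(x)+yx$ over $S$. By {\em integer data} we mean that $g$ and $W$ are integer
valued and that an integer $B\geq1$ is given with $|g(x)|\leq B$ and
$\|Wx\|_\infty\leq B$ on $S$. Solving a linear counterpart yields an optimal
point and its utility. The function $f$ is accessed only through comparisons of
its values.

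\section{Ordered trees and routings}

We use three elementary properties of an M-concave function $g$. First,
$\sum_ix_i$ is constant on $S$, since (\ref{exchange}) leads from any point of
$S$ to any other by steps that preserve this sum. Second, the restriction of $g$
to a box that meets $S$ is M-concave, since the two new points in
(\ref{exchange}) lie coordinatewise between $x$ and $z$. Third, $g(u+x)$ and
$g(u-x)$ are M-concave functions of $x$ for every $u\in\Z^n$.

Our first lemma is a form of the familiar substitutes property of M-concave
functions, see \cite[Chapter 11]{Mur}.

\begin{lemma}\label{substitutes}
Let $g$ be M-concave, let $x$ be optimal for $y$, and let $z$ be optimal for
$w$. If $y_i-w_i>y_k-w_k$ for all $k\neq i$, then $x_i\geq z_i$.
\end{lemma}
\begin{proof}
Suppose $z_i>x_i$. By (\ref{exchange}) there is a $k\neq i$ such that
$z':=z-\one_i+\one_k$ and $x':=x+\one_i-\one_k$ lie in $S$ and
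$g(z)+g(x)\leq g(z')+g(x')$. Optimality gives $g(z')\leq g(z)+w_i-w_k$ and
$g(x')\leq g(x)-y_i+y_k$. Adding, we get $y_i-w_i\leq y_k-w_k$, a contradiction.
\end{proof}

We wish to apply this lemma with a single $w$ to many coordinates, using a
different $y$ for each. Given nonempty finite sets $Y_0,Y_1\subset\R^n$, define
a relation on $[n]$ by
$$i\prec k\quad\mbox{if}\quad y_k-y_i\ <\ y'_k-y'_i
\quad\mbox{for all $y\in Y_0$ and $y'\in Y_1$}\ .$$
It is irreflexive and transitive. We call it the {\em order of} $(Y_0,Y_1)$, and
we call a pair $(i,k)$ of distinct elements {\em unresolved} if neither
$i\prec k$ nor $k\prec i$.

An {\em ordered tree} of depth $L$ consists of nonempty finite sets
$Y_u\subset\R^n$, one for each binary word $u$ of length at most $L$, with
$Y_{u0},Y_{u1}\subseteq Y_u$. The words are the {\em nodes}, and those of length
$L$ are the {\em leaves}. At every other node $u$ we let $\prec_u$ be the order
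of $(Y_{u0},Y_{u1})$. A {\em routing} of a set $I\subseteq[n]$ is an injective
map $\rho$ from $I$ to the leaves such that $i\prec_uk$ whenever $\rho(i)$
begins with $u0$ and $\rho(k)$ begins with $u1$.

The next lemma says that a routing produces a tropically nonsingular matrix. The
way we combine it with Lemma \ref{substitutes} was suggested by the fact that
tropical rank is a lower bound for ordinary rank \cite{DSS}.

\begin{lemma}\label{certificate}
For every routing $\rho$ of a set $I$ there is a $w\in\R^n$ such that
\begin{equation}\label{dominance}
y_i-w_i\ >\ y_k-w_k\qquad
\mbox{for all $i\in I$, all $y\in Y_{\rho(i)}$, and all $k\neq i$}\ .
\end{equation}
\end{lemma}
\begin{proof}
For $k\notin I$ we can take $w_k$ very large, so only $k\in I$ matters. Let
$I_u$ be the set of $i\in I$ for which $\rho(i)$ begins with $u$. Working upward
from the leaves, we find for each $u$ numbers $w_i$, $i\in I_u$, that satisfy
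(\ref{dominance}) for $i,k\in I_u$. There is nothing to do at a leaf, or when
one of $I_{u0},I_{u1}$ is empty. Otherwise take the numbers already found for
$I_{u0}$ and $I_{u1}$ and put
$$D(y)\ :=\ \max_{k\in I_{u1}}(y_k-w_k)\ -\ \max_{i\in I_{u0}}(y_i-w_i)\ .$$
Let $y\in Y_{u0}$ and $y'\in Y_{u1}$. Let $k$ attain the first maximum at $y$,
and let $i$ attain the second maximum at $y'$. Since $i\prec_uk$,
$$D(y)\ \leq\ (y_k-y_i)-(w_k-w_i)\ <\ (y'_k-y'_i)-(w_k-w_i)\ \leq\ D(y')\ .$$
So we can add one constant to all $w_k$, $k\in I_{u1}$, in such a way that $D$
becomes negative on $Y_{u0}$ and positive on $Y_{u1}$. The inequalities within
$I_{u0}$ and within $I_{u1}$ are unaffected. If $i\in I_{u0}$ and
$y\in Y_{\rho(i)}\subseteq Y_{u0}$, then $i$ attains the second maximum at $y$,
and $D(y)<0$ gives (\ref{dominance}) for all $k\in I_{u1}$. The case
$i\in I_{u1}$ is symmetric.
\end{proof}

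To build ordered trees with few unresolved pairs we use the cutting lemma of
Chazelle and Friedman \cite{CF} in its weighted form, see \cite{Mat}.

\begin{lemma}\label{cutting}
For every $d$ there is a constant $C_d\geq1$ with the following property. Given
$s\geq1$ and finitely many hyperplanes in $\R^d$ with nonnegative weights of sum
at most $1$, one can cover $\R^d$ by at most $C_ds^d$ full-dimensional closed
convex polyhedra, the interior of each of which is met by hyperplanes of total
weight at most $1/s$.
\end{lemma}

From now on we use the parameters
\begin{equation}\label{parameters}
h:=\lceil4\ln(8n)\rceil\,,\quad L:=h^2\,,\quad q:=48h\,,\quad
\Lambda:=5\min\{C_dq^{2d},\,(n^2q)^d\}\ .
\end{equation}
Call a finite set $Y\subset\R^n$ {\em $d$-generic} if it lies in an affine
subspace of dimension at most $d$ and, for all $i\neq k$, the numbers $y_k-y_i$,
$y\in Y$, are distinct. The following lemma is in the spirit of the results of
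\cite{APP} on homogeneous pairs of subsets.

\begin{lemma}\label{splitting}
Let $Y$ be $d$-generic with $|Y|\geq\Lambda$, and let nonnegative weights
$\mu(i,k)$ be given on the ordered pairs of distinct elements of $[n]$. Then
there are $Y_0,Y_1\subseteq Y$, each of size at least $|Y|/\Lambda$, whose order
leaves unresolved at most a fraction $1/(8h)$ of the total weight.
\end{lemma}
\begin{proof}
We may assume that the total weight is $1$. Put $N:=|Y|\geq q$, and write the
points of $Y$ as the images of $N$ points of $\R^d$ under an affine map. Each
difference $y_k-y_i$ becomes an affine function on $\R^d$ which is injective on
these points. For each pair $(i,k)$ choose $q-1$ level hyperplanes of this
function that avoid the points and cut them into $q$ {\em slabs} of at most
$\lceil N/q\rceil\leq2N/q$ points each. Call $(i,k)$ {\em bad} for a subset of
$Y$ if the subset does not lie in a single slab of $(i,k)$.

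We claim that $Y$ can be partitioned into at most $\Lambda/5$ parts, for each of
which the bad pairs have weight at most $1/q$. One way is to use the cells of
the arrangement of all the hyperplanes. This gives at most $(n^2q)^d$ parts and
no bad pairs. The other way is to give each hyperplane of $(i,k)$ the weight
$\mu(i,k)/q$, apply Lemma \ref{cutting} with $s=q^2$, and assign each point to a
polyhedron containing it. This gives at most $C_dq^{2d}$ parts. If $(i,k)$ is
bad for a part, then one of its hyperplanes meets the interior of the
polyhedron, so the bad pairs have weight at most $q/s=1/q$. The claim follows.

Pick $y,y'\in Y$ independently and uniformly, and let $Y_0,Y_1$ be their parts.
Each of the two parts has fewer than $N/\Lambda$ points with probability at most
$1/5$. The weight of the pairs for which $y$ and $y'$ lie in the same slab has
expectation at most $2/q$, so it exceeds $4/q$ with probability at most $1/2$.
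Hence some choice avoids all three events. A pair is resolved if it is bad for
neither part and has $y,y'$ in different slabs. So for this choice the
unresolved pairs have weight at most $6/q=1/(8h)$.
\end{proof}

\section{Projections of M-concave functions}

The following lemma is the main step.

\begin{lemma}\label{shrinking}
Let $g$ be M-concave, let $Y$ be $d$-generic with $|Y|\geq\Lambda^L$, and for
each $y\in Y$ let $x(y)$ be optimal for $y$. Then there is a set $Y'\subseteq Y$
with
$$|Y'|\ \geq\ |Y|/\Lambda^L\qquad\mbox{and}\qquad
\spr(x(Y'))\ \leq\ \frac{43}{44}\,\spr(x(Y))\ .$$
\end{lemma}
\begin{proof}
Restrict $g$ to the smallest box containing $x(Y)$. The points $x(y)$ remain
optimal. After a translation the box is $\prod_i[0,R_i]$, and
$R:=\sum_iR_i=\spr(x(Y))$. We may assume $R>0$. Let $r$ be the common coordinate
sum of the points of $S$. Replacing every $x_i$ by $R_i-x_i$ and $Y$ by $-Y$ if
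necessary, we may also assume $r\geq R/2$. We call $R_i$ the {\em mass} of $i$.

\vskip.2cm\noindent{\em The tree and the random groups.}
We construct a deterministic ordered tree of depth $L$ with root set $Y$,
together with random {\em groups} $G_u\subseteq[n]$. The group of the root is
$[n]$. Put $\epsilon:=1/h$. A nonempty group $G_u$ at a node of depth less than
$L$ is passed on as follows, using fresh randomness.
\begin{itemize}
\item With probability $1-\epsilon$, the whole group goes to one of the two
children, chosen uniformly.
\item With probability $\epsilon$, the group is {\em split}. A {\em pivot}
$k\in G_u$ is chosen uniformly. The pivot and all $i\in G_u$ with $i\prec_uk$ go
to $u0$, all $i\in G_u$ with $k\prec_ui$ go to $u1$, and the other elements are
{\em dropped}.
\end{itemize}
A node that receives nothing has the empty group. The groups at a given depth
are disjoint. Write $p_i(u):=\Pr(i\in G_u)$.

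The distribution of $G_u$ depends only on the orders at the proper ancestors of
$u$. So we can define the tree from the root down, taking for $Y_{u0},Y_{u1}$
the sets that Lemma \ref{splitting} provides for $Y_u$ and the weights
$$\mu_u(i,k)\ :=\ R_i\sum_{G\supseteq\{i,k\}}\frac{\Pr(G_u=G)}{|G|}\ .$$
A node $u$ of depth $j$ has $|Y_u|\geq|Y|/\Lambda^j$, so the lemma applies
whenever $j<L$.

Let $I$ be the random set of those $i$ for which $G_u=\{i\}$ at some leaf $u$,
and call this leaf $\rho(i)$. Two elements go to different children of a node
$u$ only in a split, and then the one going to $u0$ precedes the other in
$\prec_u$. Hence $\rho$ is always a routing of $I$.

\vskip.2cm\noindent{\em Most of the mass is routed.}
The expected mass dropped at $u$ is $\epsilon$ times the $\mu_u$-weight of the
unresolved pairs. As $\sum_k\mu_u(i,k)\leq R_ip_i(u)$, it is at most
$\frac{\epsilon}{8h}\sum_iR_ip_i(u)$. Summing over the nodes of each depth and
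then over the $L$ depths, the expected dropped mass is at most
$\epsilon LR/(8h)=R/8$.

Now fix $i$. Let $s_j$ be the number of other elements in its group at depth
$j$, with $s_j:=0$ once $i$ has been dropped. Suppose that this group $G_u$ has
$s+1$ elements and is split. List it in a linear extension of $\prec_u$. If the
pivot has position $\kappa$, then an element in a position at most $\kappa$
cannot go to $u1$, and one in a later position cannot go to $u0$. So two
elements at distance $\ell$ in the list stay together with probability at most
$1-\ell/(s+1)$. If $i$ has $a$ elements before it and $b=s-a$ after it, then its
distances to the others sum to
$$\frac{a(a+1)+b(b+1)}{2}\ \geq\ \frac{s(s+1)}{4}\ .$$
So the expected number of elements that stay with $i$ is at most $3s/4$. It
follows that $\E s_{j+1}\leq(1-\epsilon/4)\E s_j$, and therefore
$$\Pr(s_L\geq1)\ \leq\ \E s_L\ \leq\ ne^{-\epsilon L/4}\ =\ ne^{-h/4}\ \leq\ 1/8\ .$$
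An element outside $I$ either is dropped or has $s_L\geq1$. Hence
\begin{equation}\label{lost}
\E\sum_{i\notin I}R_i\ \leq\ R/4\ .
\end{equation}

\noindent{\em Routed coordinates are large.}
For a leaf $u$ let $m_i(u):=\min\{x_i(y):y\in Y_u\}$, so that
$0\leq m_i(u)\leq R_i$. Consider any outcome of the random process. Take $w$
from Lemma \ref{certificate}, and let $z$ be optimal for $w$ with respect to the
restricted function $g$. Lemma \ref{substitutes} gives $m_i(\rho(i))\geq z_i$
for every $i\in I$. Since $z$ lies in the box,
$$\sum_{i\in I}m_i(\rho(i))\ \geq\ \sum_{i\in I}z_i\ \geq\ r-\sum_{i\notin I}R_i\ .$$
Taking expectations and using (\ref{lost}) and $r\geq R/2$, we obtain
\begin{equation}\label{large}
\sum_{i=1}^n\ \sum_{u\ {\rm leaf}}p_i(u)\,m_i(u)\ \geq\ R/4\ .
\end{equation}

\noindent{\em Each coordinate is well distributed over the leaves.}
At every node $u$ that is not a leaf there are $\alpha,\beta\geq0$ with
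$\alpha+\beta\leq1$ such that
$$p_i(u0)=\Big(\frac{1-\epsilon}{2}+\epsilon\alpha\Big)p_i(u)\,,\qquad
p_i(u1)=\Big(\frac{1-\epsilon}{2}+\epsilon\beta\Big)p_i(u)\ .$$
Thus $p_i(u0)^2+p_i(u1)^2\leq\frac12(1+\epsilon^2)p_i(u)^2$. As
$\epsilon^2L=1$, this gives
$$\sum_{u\ {\rm leaf}}p_i(u)^2\ \leq\ 2^{-L}(1+\epsilon^2)^L\ \leq\ e\,2^{-L}\ .$$
Let $\bar m_i$ be the average of $m_i(u)$ over the $2^L$ leaves. Then
$\sum_um_i(u)^2\leq2^LR_i\bar m_i$. Applying the Cauchy--Schwarz inequality to
(\ref{large}), first over $u$ and then over $i$, we get
$$\frac R4\ \leq\ \sum_{i=1}^n\sqrt{eR_i\bar m_i}\ \leq\
\Big(eR\sum_{i=1}^n\bar m_i\Big)^{1/2}\ .$$
So $\sum_i\bar m_i\geq R/(16e)>R/44$, and some leaf $u$ has
$\sum_im_i(u)\geq R/44$. The set $x(Y_u)$ lies in $\prod_i[m_i(u),R_i]$, and so
$Y':=Y_u$ is as required.
\end{proof}

The choice of $\epsilon$ balances two effects. The separation of the coordinates
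accumulates at the rate $\epsilon$ per level, whereas the bias of a single
coordinate accumulates only at the rate $\epsilon^2$.

We can now prove the main theorem. The algorithm it uses is displayed after the
proof. It is the usual refinement method of parametric optimization, which for
$d=1$ goes back to Eisner and Severance \cite{ES}.

\begin{theorem}\label{main}
Let $g$ be M-concave on $S\subset\Z^n$, let $R\geq\max\{2,\spr(S)\}$, and let
$W$ be any real $d\times n$ matrix. Then $v(g,W)\leq R^{O(d\log^3n)}$ with an
absolute implied constant, and for fixed $d$,
$$v(g,W)\ \leq\ R^{O(\log^2n\,\log\log n)}\ .$$
For fixed $d$ and integer data, $R^{O(\log^2n\,\log\log n)}$ linear counterparts
suffice to list the upper vertices and to solve problem (\ref{problem}).
\end{theorem}
\begin{proof}
Let $N:=v(g,W)$. For each upper vertex choose a $t$ such that $(1,t)$ is
maximized only there, and let $T$ be the set of these $N$ vectors. For a
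sufficiently small generic $c\in\R^n$ and every $t\in T$, exactly one point
$x^t$ is optimal for $tW+c$, and it is also optimal for $tW$. The points $x^t$
are distinct because they map to distinct vertices.

Being the unique optimal point is an open condition. So, without changing the
points $x^t$, we can perturb $W$ to make its columns distinct, and then perturb
$T$ to make $Y:=\{tW+c:t\in T\}$ a $d$-generic set. We now have a $d$-generic
set of $N$ vectors $y$ with distinct optimal points $x(y)$.

Let $\ell:=\lfloor44\ln R\rfloor+1$, and suppose $N\geq2\Lambda^{L\ell}$. Then
Lemma \ref{shrinking} can be applied $\ell$ times in succession. It leaves at
least two distinct integer points whose spread is at most $(43/44)^\ell R<1$,
which is impossible. Therefore
$$\log N\ =\ O(L\ell\log\Lambda)\ =\ O(\log^2n\,\log R\,\log\Lambda)\ .$$
By (\ref{parameters}), $\log\Lambda=O(d\log n)$ with an absolute constant, and
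$\log\Lambda=O(\log\log n)$ for fixed $d$. This proves both bounds.

We turn to the algorithm. The vectors $t$ that expose a given upper vertex form
a nonempty open polyhedron, defined by integer inequalities with coefficients at
most $2B$ in absolute value. By Cramer's rule its closure contains a point with
coordinates at most $d!(2B)^d$ in absolute value. So the open polyhedron meets
the cube $Q:=[-K,K]^d$, where $K:=d!(2B)^d+1$.

For rational $t$ with common denominator $D$, put $\eta:=1/(5BD)$, and let
$x[t]$ be a point optimal for $(t+(\eta,\eta^2,\dots,\eta^d))W$. The perturbation
changes the difference between any two objective values by less than $1/D$.
Hence $x[t]$ is optimal for $tW$, and among such points it has the
lexicographically largest $Wx$. In particular it maps to an upper vertex.

The algorithm keeps a set $X$ of such points and the function
$F_X(t):=\max\{g(x)+tWx:x\in X\}\leq F(t)$. It computes $x[t]$ for every vertex
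$(\tau,t)$ of the epigraph of $F_X$ over $Q$. If $F(t)>\tau$ for one of them,
then $x[t]$ maps to a new upper vertex and is added to $X$. Otherwise $F\leq F_X$
on $Q$, by the convexity of $F$. Then $F=F_X$ on $Q$, and every upper vertex is
the image of a point of $X$. So there are at most $N$ rounds, each with at most
$(N+2d)^{d+1}$ linear counterparts. The remaining work is polynomial in $N$ and
the input length.

Finally, the upper vertices are the vertices of the polyhedron
$P(g,W)-\R_+(1,0,\dots,0)$. So every point of $P(g,W)$ is obtained from a convex
combination of upper vertices by weakly decreasing its first coordinate. By the
assumptions on $f$, a best point of $X$ solves (\ref{problem}).
\end{proof}

\vskip.3cm
\noindent
\begin{tabular}{p{0.95\textwidth}}
\hline
\\
{\bf Upper Vertex Algorithm (of Theorem \ref{main})}\\
\\
{\bf Input:} A solver for the linear counterparts of $g$, the matrix $W$, the
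bound $B$, and a comparison oracle for $f$.\\
\\
1. {\bf Initialization:} Put $X:=\{x[0]\}$.\\
\\
2. {\bf Refinement:} List the vertices of
$\{(\tau,t):t\in Q,\ \tau\geq F_X(t)\}$. If one of them has
$g(x[t])+tWx[t]>\tau$, add $x[t]$ to $X$ and repeat this step.\\
\\
3. {\bf Selection:} Find $x^*\in X$ with the largest value of $f(g(x),Wx)$.\\
\\
{\bf Output:} The upper vertices $(g(x),Wx)$, $x\in X$, and the solution $x^*$.\\
\\
\hline
\end{tabular}

\section{Valuated matroids and matchings}

For valuated matroids the spread is at most $n$, and the linear counterparts are
solved by a greedy algorithm \cite{DW}, given one point of $S$ and an oracle
which tests membership in $S$ and evaluates $g$. Theorem \ref{main} therefore
gives the following.

\begin{corollary}\label{valuated}
Fix $d$. For every valuated matroid $g$ on $n$ elements and every real
$d\times n$ matrix $W$ we have $v(g,W)\leq n^{O(\log^2n\,\log\log n)}$. For
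integer data, problem (\ref{problem}) is solved by $n^{O(\log^2n\,\log\log n)}$
runs of the greedy algorithm.
\end{corollary}

The same bound has an economic reading. A buyer with valuation
$g:\{0,1\}^n\to\R$ facing prices $\pi\in\R^n$ {\em demands} the bundles $x$
maximizing $g(x)-\pi x$. Fujishige and Yang \cite{FY} proved that $g$ has the
{\em gross substitutes} property of Kelso and Crawford if and only if the
function $(x,-\sum_ix_i)\mapsto g(x)$ is M-concave.

\begin{corollary}\label{demand}
Fix $d$. As the prices range over a $d$-dimensional affine subspace, a buyer
with a gross substitutes valuation on $n$ items has at most
$n^{O(\log^2n\,\log\log n)}$ bundles which are uniquely demanded at some prices.
\end{corollary}
\begin{proof}
Write the prices as $\pi-tW$. The function $g(x)-\pi x$, with the extra
coordinate added, is M-concave on a set of spread $2n$. Distinct uniquely
demanded bundles give distinct upper vertices, so Theorem \ref{main} applies.
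\end{proof}

In a nonbipartite graph, the best weight of a matching covering a given set of
nodes is not M-concave. However, its parametric value function is that of a
valuated matroid on twice as many elements. To see this we use the standard
cancellation of odd cycles in Tutte's matrix.

\begin{corollary}\label{matchings}
Fix $d$. For every graph on $n$ nodes, all real edge weights $c$ and every real
$d\times n$ matrix $W$, the convex hull of the points $(c(M),W\one_{V(M)})$,
taken over all matchings $M$, has $n^{O(\log^2n\,\log\log n)}$ upper vertices.
\end{corollary}
\begin{proof}
We may assume that the graph is simple. We may also assume that $c$ is integer,
because neither a small perturbation nor a positive scaling of $c$ decreases the
number of upper vertices. Let $A$ be the skew-symmetric $n\times n$ matrix with
$A_{i,k}=-A_{k,i}=\xi_{i,k}\,s^{c(i,k)}$ for each edge $\{i,k\}$ with $i<k$, and
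with zeros elsewhere, where $s$ and the $\xi_{i,k}$ are indeterminates.

The degrees in $s$ of the nonzero maximal minors of a matrix of full row rank
form a valuated matroid on its columns \cite{DW}. Apply this to $A$ preceded by
an identity matrix. We obtain a valuated matroid $g$ on $2n$ elements with
$$g(\one_{[n]\setminus I},\one_J)\ =\ \deg_s\det A[I,J]$$
for all nonsingular square submatrices $A[I,J]$, including the empty one. We
claim that for every $y\in\R^n$,
\begin{equation}\label{doubling}
\max_{I,J}\,\big(\deg_s\det A[I,J]+y\one_I+y\one_J\big)\ =\
2\max_M\,\big(c(M)+y\one_{V(M)}\big)\ .
\end{equation}

For $I=J=V(M)$, the monomial $s^{2c(M)}\prod_{\{i,k\}\in M}\xi_{i,k}^2$ comes
from exactly one term of the determinant. So the left side is at least the
right side.

Conversely, a nonzero term of $\det A[I,J]$ comes from a bijection
$\sigma:I\to J$, whose arcs $(i,\sigma(i))$ form node-disjoint directed paths and
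cycles in the graph. Reversing an odd cycle preserves the sign of $\sigma$ and
negates the product of the entries. So the terms with an odd cycle cancel in
pairs, where we reverse the odd cycle with the smallest node. In every remaining
term, the arcs can be distributed alternately between two matchings $M$ and
$M'$. The degree of the term is $c(M)+c(M')$, and
$\one_{V(M)}+\one_{V(M')}=\one_I+\one_J$. This proves (\ref{doubling}).

Now put $y=tW$. Up to the linear term $tW\one_{[n]}$, the left side of
(\ref{doubling}) is the value function (\ref{value}) of $g$ with criteria matrix
$(-W,W)$. The right side is twice the value function of the matchings. The two
functions have the same regions, and Corollary \ref{valuated} bounds their
number.
\end{proof}

The algorithm of Section 3 uses M-concavity only through the bound on the number
of upper vertices. So, for integer data, the corresponding convex problem over
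matchings reduces to $n^{O(\log^2n\,\log\log n)}$ maximum weight matching
problems.

\section{Transshipment and point matching}

\subsection{Transshipment with variable supplies}

Consider a directed graph on $[n]$ with integer bounds $l\leq u$ on its arcs and
a convex cost function $c_a:\Z\to\R$ on each arc $a$. Let $S$ be the set of net
outflow vectors $x\in\Z^n$ of integer flows $\phi$ with $l\leq\phi\leq u$. Let
$-g(x)$ be the least cost $\sum_ac_a(\phi_a)$ of such a flow with net outflow
$x$. The following fact is standard \cite{Mur}, and we recall its short proof.

\begin{lemma}\label{flows}
The function $g$ is M-concave on $S$.
\end{lemma}
\begin{proof}
Let $\phi,\psi$ be cheapest flows for $x,z$, and let $x_i>z_i$. Flow
decomposition of $\phi-\psi$ gives a simple path from $i$ to a node $k$ with
$x_k<z_k$, whose forward arcs have $\phi_a>\psi_a$ and whose backward arcs have
$\phi_a<\psi_a$. Let $\chi$ be its signed incidence vector. The flows
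$\phi-\chi$ and $\psi+\chi$ lie between $\phi$ and $\psi$, and have net outflows
$x-\one_i+\one_k$ and $z+\one_i-\one_k$. By convexity their total cost is at
most that of $\phi$ and $\psi$.
\end{proof}

Bounds on the supplies and demands at the nodes only restrict $g$ to a box, so
they may be added freely. The spread of $S$ is at most $2\|u-l\|_1$, and the
linear counterparts are minimum convex cost flow problems. Theorem \ref{main}
now gives the next corollary.

\begin{corollary}\label{transshipment}
Fix $d$, and let $U\geq\max\{2,\|u-l\|_1\}$. For all convex arc costs and every
real $d\times n$ matrix $W$ of node criteria,
$v(g,W)\leq U^{O(\log^2n\,\log\log n)}$. For integer data, problem
(\ref{problem}) reduces to $U^{O(\log^2n\,\log\log n)}$ minimum convex cost flow
problems.
\end{corollary}

This complements the transshipment result of \cite{ORo}. There the criteria may
be placed on arcs and the capacities may be large, but the running time is
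polynomial in the magnitude of the weights. Here the costs and the node criteria
may be large.

\subsection{Least-squares matching under translation}

We return to the problem of Rote described in the introduction. The
{\em regions} of the partial matching diagram are the maximal full-dimensional
sets of translations on which one injection is optimal throughout.

\begin{corollary}\label{points}
For every fixed $d$, the partial matching diagram of $m$ points and $n\geq m$
points in $\R^d$ has $n^{O(\log^2n\,\log\log n)}$ regions. For rational points,
an optimal translation and injection can be found in time
$n^{O(\log^2n\,\log\log n)}$ times a polynomial in the input length.
\end{corollary}
\begin{proof}
Let $S$ consist of the vectors in $\{0,1\}^n$ with $m$ ones. For $x\in S$ let
$-g(x)$ be the minimum of $\sum_i\|a_i-b_{\sigma(i)}\|^2$ over the bijections
$\sigma$ from $[m]$ to the support of $x$. Apply Lemma \ref{flows} to the
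network with an arc of bounds $0$ and $1$ and unit cost $\|a_i-b_j\|^2$ from
each $b_j$ to each $a_i$. Restrict the net outflow to $-1$ at each $a_i$ and to
$[0,1]$ at each $b_j$, and delete the constant coordinates. This shows that $g$
is a valuated matroid.

Let $W$ have columns $2b_1,\dots,2b_n$, and let $a:=\sum_ia_i$. The least cost of
a matching onto the support of $x$ under the translation $t$ is
\begin{equation}\label{cost}
m\|t\|^2+2ta-\big(g(x)+tWx\big)\ .
\end{equation}
The first two terms do not depend on $x$. So the regions of the diagram are
those of $F$, and Corollary \ref{valuated} bounds their number.

For fixed $x$, the expression (\ref{cost}) is smallest at $t=(\frac12Wx-a)/m$,
where it equals $-f(g(x),Wx)$ with
$$f(\gamma,z)\ :=\ \gamma+\frac1m\,\Big\|\frac z2-a\Big\|^2\ .$$
This function is convex and increasing in $\gamma$, so the matching problem is
an instance of (\ref{problem}). After denominators are cleared the data are
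integer, and each linear counterpart is an assignment problem. The running time
follows from Theorem \ref{main} and its proof.
\end{proof}

\section{Open problems}

The main question is whether $v(g,W)$ is polynomial in $n$ for valuated matroids
and fixed $d$. It is open for $d=2$, and even for the planar partial matching
diagram. Our proof loses one logarithmic factor in the exponent because Lemma
\ref{shrinking} reduces the spread only by a constant factor, and another
because the routing is slowed down. A routing of depth $O(\log n)$ in which each
coordinate is still well distributed would remove the second loss.

Corollary \ref{matchings} used a matrix to pass from matchings to a valuated
matroid. It would be interesting to know whether the bound holds for all
valuated even delta-matroids, where no such matrix need exist.

Finally, in our assignment problems one criterion is arbitrary on the edges and
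the other $d$ depend only on the nodes. When two criteria are arbitrary on the
edges, we arrive at the planar projections of the Birkhoff polytope, which can
have $n^{\Omega(\log n)}$ vertices \cite{HY}. The case of $\{0,1\}$-valued
weights was raised in \cite{ORo}. For real weights we do not know whether a
quasi-polynomial upper bound holds. Lemma \ref{substitutes} fails there, since
an exchange along an alternating cycle can involve many weighted edges.

\end{document}
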